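\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{tab}{Table}

\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\diag{\operatorname{diag}}
\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\z{\mathfrak{z}}
\def\kk{\mathfrak{k}}
\def\s{\mathfrak{s}}
\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\def\so{\mathfrak{so}}
\def\osp{\mathfrak{osp}}
\def\hosp{\mathfrak{hosp}}
\def\sl{\mathfrak{sl}}
\def\psl{\mathfrak{psl}}
\def\spe{\mathfrak{spe}}
\def\psq{\mathfrak{psq}}
\def\sp{\mathfrak{sp}}
\def\gl{\mathfrak{gl}}
\def\su{\mathfrak{su}}
\def\u{\mathfrak{u}}
\def\spin{\mathfrak{spin}}
\def\hol{\mathfrak{hol}}
\def\R{\mathcal{R}}
\def\P{\mathcal{P}}
\def\M{\mathcal{M}}
\def\Vo{V_{\bar 0}}
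\def\Vi{V_{\bar 1}}
\def\go{\g_{\bar 0}}
\def\gi{\g_{\bar 1}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Odd curvature tensors and irreducible holonomy algebras of Riemannian supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the classification of the irreducible non-symmetric holonomy algebras $\g\subset\osp(p,q|2m)$ that are sums of simple Lie superalgebras of classical type and a center of dimension at most one. It uses no earlier classification of holonomy algebras. The list stated by Galaev is proved in all dimensions except $4|4$, $4|6$, $8|8$ and $8|12$, and the additional candidates in these dimensions are determined. An explicit K\"ahlerian supermetric shows that the original statement fails in dimension $4|4$.
\end{abstract}

\tableofcontents

\section{Introduction}

M.~Berger \cite{Ber} determined the irreducible holonomy algebras of pseudo-Riemannian manifolds that are not locally symmetric. Up to the choice of a real structure, they form five families, $\so(n)$, $\gl(n)$, $\sl(n)$, $\sp(2n)$ and $\sp(2n)\oplus\sl(2)$, with two exceptions, $G_2$ and $\spin(7)$.

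Holonomy algebras of supermanifolds were defined by A.~Galaev in \cite{SupHol}. In \cite{Gal} he studied irreducible holonomy algebras $\g\subset\osp(p,q|2m)$, $p+q>0$, of the form
\begin{equation}\label{form}\g=(\oplus_i\g_i)\oplus\z.\end{equation}
Here the $\g_i$ are simple Lie superalgebras of classical type (ordinary simple Lie algebras are allowed), and the center $\z$ has dimension at most one. The main theorem of \cite{Gal} asserts that, if the supermanifold is not locally symmetric, then only the super analogs of the five families occur; see Table~\ref{tab1} below. The proof there goes through the simple Lie superalgebras and their representations case by case. It depends on Berger's lists for symmetric and non-symmetric spaces, on Leistner's classification of weak-Berger algebras \cite{Leistner}, on the computation of the spaces of weak curvature tensors \cite{onecomp}, and on the classification in the purely odd case \cite{Odd}.

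The proof given here needs none of these results. The only classification it uses is Kac's list of simple Lie superalgebras \cite{Kac}.

It also shows that the theorem of \cite{Gal} is not correct as stated. The following complex non-symmetric Berger superalgebras are missing from its list:
$$\osp(3|2)\subset\osp(4|4),\qquad D(2,1;2)\subset\osp(4|6),\qquad \sl(2|1)\subset\osp(4|4),$$
the last embedding depending on a parameter. We prove that nothing else is missing (Theorem~\ref{main}). We also realize real forms of the last family as holonomy algebras (Theorem~\ref{example}), so the list really has to be enlarged. Whether the first two algebras are realized by metrics is left open. Throughout we assume $m>0$, as is tacitly done in \cite{Gal}. The case $m=0$ is Berger's theorem, where $G_2$ and $\spin(7)$ must be added.

Two ideas are taken from \cite{Gal}: an odd curvature tensor produces weak curvature tensors in the sense of \cite{Leistner}, and one should single out the ideals of $\go$ that act on both parts of the tangent space. The splitting of curvature tensors along orthogonal summands is the algebraic part of the de Rham--Wu theorem \cite{Wu}. What replaces the tables is an eigenvalue estimate, Lemma~\ref{casimir}. The operator in it is the conformal weight operator known from Weitzenb\"ock formulas \cite{SW}; we have not seen it used in this way. The exceptional representations themselves are known \cite{KST,ST,LS}. Our example extends a scalar-flat K\"ahler metric in the odd directions, as Ro\v{c}ek and Wadhwa do with one odd coordinate in \cite{RW}.

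Sections \ref{secLie} and \ref{secBerger} contain preliminaries, and Section \ref{secMain} states the results. Section \ref{secWeak} proves the estimate. In Section \ref{secR} the problem is reduced to one simple ideal and one odd curvature tensor. Section \ref{secOdd} shows that such a tensor forces one of two elementary conditions on the representation, and Section \ref{secId} finds the representations that satisfy them. The theorems are proved in the last two sections.

\section{Lie superalgebras}\label{secLie}

All modules are finite-dimensional, and all submodules and ideals are graded. We write $\osp^{sk}(W)$ for the Lie superalgebra of an even non-degenerate super skew-symmetric form on $W$. The centralizer in $\osp(p,q|2m)$ of an even orthogonal complex structure is denoted by $\u$, and its subalgebra of elements with zero complex supertrace by $\su$. The centralizer of an even orthogonal quaternionic structure is denoted by $\hosp$.

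The simple $\sl(2)$-module $S^k$ is the space of forms of degree $k$ in two variables $t_\pm$ of weights $\pm1$. For a complex simple Lie algebra $\s$, let $X_+,h,X_-$ be the $\sl(2)$-triple of the highest root $\theta$. If $M$ is an $\s$-module, then $M^{(j)}$ is the $j$-eigenspace of $h$, and the largest eigenvalue is called the {\it level} of $M$.

By \cite{Kac}, a complex simple Lie superalgebra $\g$ of classical type with $\gi\neq0$ is one of
$$\sl(r|n)\ (r\ne n),\quad \psl(n|n)\ (n\geq2),\quad \osp(r|2n),\quad D(2,1;\alpha),\quad G(3),\quad F(4),$$
$$\spe(n),\quad \psq(n)\quad (n\geq3).$$
We use the following standard properties of this list.

\begin{itemize}
\item[(K1)] The Lie algebra $\go=[\gi,\gi]$ is reductive and not abelian, and it acts semisimply on simple $\g$-modules. The adjoint module has only scalar endomorphisms. Up to a factor, $\g$ has at most one non-zero invariant bilinear form, and $\spe(n)$ has none.
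\item[(K2)] Any proper non-zero $\go$-submodule $\m\subset\gi$ has a complementary submodule $\m'$, and $[\m,\m]=[\m',\m']=0$. If $\gi$ is not simple, then $\g$ has a $\mathbb Z$-grading $\g^-\oplus\go\oplus\g^+$, and all simple $\g$-modules can be graded compatibly.
\item[(K3)] For a simple ideal $\s\subset\go$ the level of $\gi$ is $1$. The exceptions are $\spe(n)$, $\psq(n)$ and the ideal $\so(3)$ of $\osp(3|2n)_{\bar0}$, where it is $2$. If $\s\simeq\sl(2)$, then the $\s$-module $\gi$ is isotypic.
\item[(K4)] Let $\h$ be a Cartan subalgebra of $\go$. Let $d$ be the grading operator from (K2), with $d=0$ if $\gi$ is simple. Unless $\g=\psq(n)$, the weight spaces of $\h\oplus\Co d$ in $\gi$ are one-dimensional.
\end{itemize}

We also need a family of representations of $\sl(2|1)$. Let $\Co^{2|2}$ have even coordinates $a,b$ and odd coordinates $\rho_1,\rho_2$, and let $\sl(2)$ act on $a,b$. The linear vector fields
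\begin{equation}\label{fields}
\begin{aligned}
A_1&=-a\partial_{\rho_1}+c\rho_2\partial_b,& A_2&=b\partial_{\rho_1}+c\rho_2\partial_a,\\
B_1&=-\rho_1\partial_b+ca\partial_{\rho_2},& B_2&=-\rho_1\partial_a-cb\partial_{\rho_2}
\end{aligned}
\end{equation}
span two $\sl(2)$-modules. They satisfy $[A_i,A_j]=[B_i,B_j]=0$ and
\begin{equation}\label{bracket}
[A_1,B_2]=(a\partial_a+\rho_1\partial_{\rho_1})-c^2(b\partial_b+\rho_2\partial_{\rho_2}).
\end{equation}
For $c^2\neq0,-1$ they generate a Lie superalgebra $\g_c\simeq\sl(2|1)$ that acts irreducibly on $W_c=\Co^{2|2}$. The center of $(\g_c)_{\bar0}$ acts trivially on $(W_c)_{\bar0}$ exactly when $c^2=1$.

\section{Berger superalgebras}\label{secBerger}

Let $V$ carry an even non-degenerate supersymmetric form $\la\cdot,\cdot\ra$, and let $\g\subset\osp(V)$. The space $\R(\g)$ of {\it curvature tensors} consists of the maps $\Lambda^2V\to\g$ that satisfy the first Bianchi identity. The space $\R^\nabla(\g)$ consists of the maps $V\to\R(\g)$ that satisfy the second one. If the values of the curvature tensors span $\g$, then $\g$ is a {\it Berger superalgebra}; it is {\it non-symmetric} if moreover $\R^\nabla(\g)\neq0$.

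We use the following facts from \cite{SupHol}. The holonomy algebra of a Riemannian supermanifold is a Berger superalgebra. It is non-symmetric if the supermanifold is not locally symmetric. If the supermanifold is locally symmetric, then the holonomy algebra annihilates the curvature tensor.

Identify $\osp(V)$ with the degree two part of the exterior superalgebra $\Lambda V=\Lambda\Vo\otimes S\Vi$. Then $\osp(V)_{\bar1}=\Vo\otimes\Vi$, and an odd element is determined by either of the mutually adjoint maps $\Vo\to\Vi$ and $\Vi\to\Vo$. As in the even case, curvature tensors are symmetric in their two pairs of arguments, so
\begin{equation}\label{kernel}\R(\g)=\ker(S^2\g\to\Lambda^4V).\end{equation}
Likewise, $\R^\nabla(\g)$ is the kernel in $V\otimes\R(\g)$ of the multiplication $V\otimes\g\otimes\g\to\Lambda^3V\otimes\g$. Since $S\Vi$ is a polynomial ring, we have:
\begin{itemize}
\item[(Z)] Non-zero odd vectors, and elements of $\osp(V)_{\bar0}$ that act non-trivially on $\Vi$, are not zero divisors in $\Lambda V$.
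\end{itemize}

A complex semisimple module with an invariant non-degenerate form will be called a {\it block} if it has no proper non-zero non-degenerate submodule. A block is either simple or a sum $L\oplus L^*$ of two simple isotropic submodules. Every semisimple module with such a form is an orthogonal sum of blocks. If $V=U\oplus U'$ is an invariant orthogonal decomposition and $R\in\R(\g)$, then pair symmetry and the Bianchi identity give
\begin{equation}\label{split}R(U,U')=0,\qquad R(U,U)U'=0.\end{equation}

\section{The Main Results}\label{secMain}

\begin{theorem}\label{main}
Let $\M$ be a Riemannian supermanifold of dimension $p+q|2m$, with $p+q>0$ and $m>0$, that is not locally symmetric. Suppose that its holonomy algebra $\g\subset\osp(p,q|2m)$ is irreducible and has the form \eqref{form}. Then one of the following holds:
\begin{itemize}
\item[{\rm 1)}] $\g$ is in Table~\ref{tab1};
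\item[{\rm 2)}] $\g$ is a real form of a subalgebra from Table~\ref{tab2};
\item[{\rm 3)}] $\g$ is one of the first two subalgebras of Table~\ref{tab2}, regarded as a real one.
\end{itemize}
In particular, $\g$ is in Table~\ref{tab1} whenever the dimension of $\M$ is different from $4|4$, $4|6$, $8|8$ and $8|12$.
\end{theorem}

\begin{tab}\label{tab1} The list of \cite{Gal}; all representations are the standard ones.
$$\begin{array}{|c|c|}\hline \g&(p,q|2m)\\ \hline
\osp(p,q|2m)&(p,q|2m)\\
\osp(p|2k,\Co)&(p,p|4k)\\
\u(p_0,q_0|p_1,q_1),\quad \su(p_0,q_0|p_1,q_1)&(2p_0,2q_0|2p_1+2q_1)\\
\hosp(r,s|k),\quad \hosp(r,s|k)\oplus\sp(1)&(4r,4s|4k)\\
\osp^{sk}(2k|r,s)\oplus\sl(2,\Real)&(2k,2k|2r+2s)\\
\osp^{sk}(2k|r,\Co)\oplus\sl(2,\Co)&(4k,4k|4r)\\ \hline
\end{array}$$
\end{tab}

\begin{tab}\label{tab2} The exceptional complex subalgebras $\g\subset\osp(V)$.
$$\begin{array}{|c|c|c|c|}\hline \g&\go&V&\dim V\\ \hline
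\osp(3|2)&\sl(2)^2&\Vo=S^1\otimes S^1,\ \ \Vi=S^0\otimes S^3&4|4\\
D(2,1;2)&\sl(2)^3&\Vo=S^1\otimes S^1\otimes S^0,\ \ \Vi=S^0\otimes S^2\otimes S^1&4|6\\
\g_c,\ c^2\neq0,\pm1&\gl(2)&W_c\oplus W_c^*&4|4\\ \hline
\end{array}$$
\end{tab}

With the parity reversed, the first two modules of Table~\ref{tab2} are the degree $-1$ parts of contact gradings of $G(3)$ and $F(4)$ \cite{KST,ST}. The modules $W_c$ are the densities for $\mathfrak{vect}(0|2)\simeq\sl(2|1)$ \cite{LS}. In each row, $\go$ has an ideal that kills $\Vi$ and acts on $\Vo$ as the complexification of the non-symmetric holonomy algebra $\su(2)\subset\so(4)$. Since $\g$ is simple, it is therefore a non-symmetric Berger superalgebra.

\begin{theorem}\label{example}
For each real $c\neq0,\pm1$ there is a K\"ahlerian supermanifold of real dimension $4|4$, not locally symmetric, whose holonomy algebra is an irreducible real form of $\g_c$ in $\osp(2,2|4)$. This holonomy algebra is not in Table~\ref{tab1}.
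\end{theorem}

\section{Weak curvature tensors}\label{secWeak}

This section concerns ordinary complex Lie algebras. Let $\kk\subset\so(U)$ be reductive and non-zero, and let $U$ be a $\kk$-block. The form $(X,Y)=\frac12\tr XY$ is non-degenerate on $\kk$. Choose dual bases $Y_a$, $Y^a$ adapted to the decomposition of $\kk$ into its center and simple ideals. A {\it weak curvature tensor} is an element $P=\sum X_i\otimes u_i\in\kk\otimes U$ with $\sum X_i\wedge u_i=0$. We put $u_P=\sum X_iu_i$.

\begin{lem}\label{casimir}
Let $\P\neq0$ be a $\kk$-module of weak curvature tensors. Then one of the following holds.
\begin{itemize}
\item[{\rm (a)}] There are constants $c_a>0$ such that $P=\sum_a c_aY^a\otimes Y_au_P$ for all $P\in\P$. Moreover, if $U$ is not simple, then $\kk$ has a non-zero center.
\item[{\rm (b)}] For some simple ideal $\s\subset\kk$, the module $U$ has level $1$, $\dim U^{(1)}=2$, and the coefficient of $X_-$ in some $P\in\P$ is not orthogonal to $U^{(1)}$.
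\item[{\rm (c)}] $\kk=\so(3)$ and $U=\Co^3$.
\end{itemize}
\end{lem}

{\bf Proof.} The defining identity says that the cyclic sum of $\sum_i\la X_ix,y\ra\la u_i,z\ra$ over $x,y,z$ vanishes. Take $Y\in\so(U)$, put $y=Yx$, and sum over $x$ in an orthonormal basis. This gives
\begin{equation}\label{contract}\sum X_iYu_i=\sum(X_i,Y)u_i.\end{equation}
For $Y\in\kk$ substitute $X_iY=YX_i+[X_i,Y]$. Then \eqref{contract} becomes
$$(1-\Omega)P=\sum_aY^a\otimes Y_au_P,\qquad\text{where}\quad\Omega=\sum_a\ad Y^a\otimes Y_a.$$
The part of the right-hand side that belongs to a simple ideal $\s$ is an eigenvector of $\Omega$. Its eigenvalue is negative, being $-\frac12$ times the Casimir eigenvalue of the adjoint module of $\s$. The central part is killed by $\Omega$. Hence, for suitable $c_a>0$,
\begin{equation}\label{decomp}P=\sum_ac_aY^a\otimes Y_au_P+P',\qquad\Omega P'=P'.\end{equation}

Suppose that $P'=0$ for all $P\in\P$. If $U=L\oplus L^*$, apply \eqref{contract} to $Y=\diag(1,-1)$ and any $P\ne0$. The left-hand side is $Yu_P\neq0$, so some $X_i$ has non-zero trace on $L$. Thus (a) holds.

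Otherwise $\Omega$ has the eigenvalue $1$ on $\s\otimes U$ for some simple ideal $\s$. Since $U$ is a block, it is a sum of copies of one simple $\s$-module and its dual. Let $k$ be its level, and let $\lambda$ be a highest weight. The largest eigenvalue of $\Omega$ on $\s\otimes U$ is attained exactly on the Cartan components, and it equals
$$(\theta,\lambda)=\frac{4k}{\tr h^2}.$$
We have $\tr h^2\geq2k^2\dim U^{(k)}$. If $k=1$, then $\dim U^{(1)}$ is even, because $\la X_-x,y\ra$ is a symplectic form on $U^{(1)}$. So $(\theta,\lambda)\leq1$, with equality in only two cases.

In the first case, the non-zero eigenvalues of $h$ are $\pm2$, each occurring once. Then $\s$ has no root $\beta$ with $\beta(h)=1$, so $\s=\sl(2)$ and (c) holds.

In the second case, $k=1$ and $\dim U^{(1)}=2$. The Cartan components are spanned by the conjugates of the tensors $X_+\otimes x$ with $x$ a highest vector. Hence, after conjugation, $P'$ pairs non-trivially with such a tensor. The first term of \eqref{decomp} is orthogonal to it, because $\la X_+u_P,x\ra=0$. This gives (b). $\Box$

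\section{Structure of the spaces $\R(\g)$}\label{secR}

In this section and the next two, $V$ is complex, $\Vo\neq0\neq\Vi$, the subalgebra $\g\subset\osp(V)$ has the form \eqref{form}, and $V$ is a $\g$-block. Then $V$ is semisimple over every ideal of $\g$ and over $\go$. Every non-zero $\g$-submodule has a non-zero odd part. No non-zero ideal of $\g$ kills a non-zero vector, since it would kill a simple summand of $V$ and also its dual. If $\z\neq0$, we write $\z=\Co J$.

\begin{prop}\label{reduce}
If $\R^\nabla(\g)\neq0$, then $\g$ has a simple ideal $\g'$ with $\g'_{\bar1}\neq0$ such that $V$ is a block for $\g'\oplus\z$ and $\R(\g'\oplus\z)_{\bar1}\neq0$.
\end{prop}

{\bf Proof.} Suppose first that all $\g_i$ kill $\R(\g)$. Then $\R(\g)$ lies in the span of $J^2$ and of non-degenerate invariant tensors $\Omega_i\in S^2\g_i$. If $v_0\otimes J^2+\sum v_i\otimes\Omega_i$ belongs to $\R^\nabla(\g)$, then $v_0\wedge\z=0$ and $v_i\wedge\g_i=0$. The vectors whose product with a given non-zero ideal vanishes form a submodule. By (Z) this submodule has no odd part, so it is zero. Thus $\R^\nabla(\g)=0$, a contradiction. Hence some simple ideal $\g'$ acts non-trivially on $\R(\g)$.

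Next, no curvature tensor has a component in $\g_i\otimes\g_j$ with $i\neq j$. Otherwise, acting by $\g_i$ and then by $\g_j$, we find a non-zero curvature tensor inside this simple module. Then $\g_i\wedge\g_j=0$ by \eqref{kernel}, and by (Z) the even parts of both ideals kill $\Vi$. It follows that $(\g_i)_{\bar1}\neq0$. Also $\Vo=(\g_i)_{\bar1}\Vi$, since the orthogonal complement of the right-hand side in $\Vo$ is killed by $\g_i$. So $(\g_j)_{\bar0}$ kills all of $V$, which is absurd.

Consequently $0\neq\g'\cdot\R(\g)\subset\R(\g'\oplus\z)$. Decompose $V$ into blocks for $\g'\oplus\z$. The values of the tensors from $\R(\g'\oplus\z)$ on one block span an ideal, which kills the other blocks by \eqref{split}. One of these ideals is non-zero, so there is only one block. A block for an ordinary Lie algebra is purely even or purely odd, so $\g'_{\bar1}\neq0$.

Finally, suppose that $\g'\cdot\R(\g)$ is purely even. Then $\g'_{\bar0}$ kills $\R(\g)_{\bar1}$, and $\g'_{\bar1}$ kills $\R(\g)_{\bar0}$. Since $\g'_{\bar0}=[\g'_{\bar1},\g'_{\bar1}]$, it kills all of $\R(\g)$. By simplicity so does $\g'$, a contradiction. $\Box$

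\medskip

From here to the end of Section~\ref{secId} we assume that $\g=\g'\oplus\z$, where $\g'$ is simple and $\gi\neq0$. We write $\h$ for a Cartan subalgebra of $\go$. We let $d$ act on $V$ by a compatible grading for which the form has degree zero.

An odd element of $S^2\g$ has the form $R=\sum X_i\cdot Q_i$ with $X_i\in\go$ and $Q_i\in\gi$. For $u,v$ of the same parity put $R(u,v)=\sum\la X_iu,v\ra Q_i$. By \eqref{kernel}, $R$ is a curvature tensor if and only if
\begin{equation}\label{bianchi}R(u,v)w+R(v,w)u+R(w,u)v=0\end{equation}
whenever $u,v,w$ all lie in $\Vo$ or all lie in $\Vi$. Note that $R(u,v)$ is skew-symmetric on $\Vo$ and symmetric on $\Vi$. Below, $V_\epsilon$ is either of the two parts of $V$, and $V'$ is the other one.

\begin{lem}\label{support}
Let $U\subset V_\epsilon$ be a non-degenerate $\go$-submodule such that $\m=\gi\cap(U\otimes V')$ is non-zero. Then $U=V_\epsilon$.
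\end{lem}

{\bf Proof.} Let $v\in V_\epsilon$ be orthogonal to $U$, so that $\m v=0$. If $\m=\gi$, then $\g'$ kills $v$, and $v=0$. Otherwise take $\m'$ from (K2). For $Q\in\m$ and $Q'\in\m'$, the vector $[Q,Q']v=QQ'v$ lies in both $U$ and $U^\perp$, so it is zero. Thus $v$ is killed by $\m$ and by $[\m,\m']=\g'_{\bar0}$. It therefore generates the $\g'$-module $\Co v+N$, where $N$ is spanned by the products of one or more elements of $\m'$ applied to $v$, and $N$ is a submodule. If $v\neq0$, then $v\notin N$, because $\m'$ is odd and abelian and so acts nilpotently. This gives a trivial subquotient of the semisimple $\g'$-module $V$, which is impossible. $\Box$

\begin{lem}\label{block}
Let $\kk$ be an ideal of $\go$, and let $R\in\kk\otimes\gi$ be a curvature tensor that does not vanish on $V_\epsilon\times V_\epsilon$. Then $V_\epsilon$ is a $\kk$-block.
\end{lem}

{\bf Proof.} Decompose $V_\epsilon$ into $\kk$-blocks. Clearly $R(u,v)=0$ if $u$ and $v$ lie in different blocks. If they lie in one block $U$, then by \eqref{bianchi} the element $R(u,v)$ kills the other blocks, so it belongs to $U\otimes V'$. Applying this with $\go$ in place of $\kk$ and using Lemma~\ref{support}, we see that $V_\epsilon$ is a $\go$-block.

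It follows that $V_\epsilon$ is a sum of copies of one simple $\kk$-module and its dual. So all $\kk$-blocks $U\subset V_\epsilon$ have the same annihilator in $\kk$. The span of $R(U,U)$ consists of the contractions of $R$ with the functionals that vanish on this annihilator, so it does not depend on $U$. If there were two blocks, this span would kill $V_\epsilon$ and hence be zero. $\Box$

\section{Representations with odd curvature tensors}\label{secOdd}

\begin{prop}\label{key}
If $\R(\g)_{\bar1}\neq0$, then one of the following conditions holds.
\begin{itemize}
\item[{\rm (A)}] $\gi\supset L\otimes L'$ for some non-zero $\go$-submodules $L\subset\Vo$ and $L'\subset\Vi$.
\item[{\rm (B)}] Some non-zero ideal $\kk\subset\go$ kills one of the spaces $\Vo,\Vi$, and the other space is a $\kk$-block.
\end{itemize}
\end{prop}

{\bf Proof.} Assume that both conditions fail, and let $R=\sum X_i\cdot Q_i$ be a non-zero odd curvature tensor. If $R$ vanished on $V'\times V'$, it would lie in $\kk\otimes\gi$, where $\kk$ is the annihilator of $V'$ in $\go$. Lemma~\ref{block} would then give (B). So $R$ is non-zero on both $\Vo\times\Vo$ and $\Vi\times\Vi$. By the same lemma, {\it $\Vo$ and $\Vi$ are $\go$-blocks}. We exclude three special situations and then apply Lemma~\ref{casimir}.

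\medskip
{\it Step 1: $\g'\neq\psq(n)$.} Suppose the contrary. Let $\mu$ be a weight of $V$ that is non-zero on $\sl(n)$, and choose $i\neq j$ with $\mu_i+\mu_j\neq0$. The odd copy of $E_{ii}-E_{jj}$ acts invertibly on the $\mu$-weight space. So $\mu$ has the same multiplicity in $\Vo$ and $\Vi$. Being blocks, these are therefore isomorphic faithful $\go$-modules. A simple module cannot be both orthogonal and symplectic, so both have the form $L\oplus L^*$.

For $Q\in\gi$, the component $\rho=\sum X_i\cdot[Q,Q_i]\in S^2\go$ of the curvature tensor $Q\cdot R$ satisfies the Bianchi identity on $\Vo$ and on $\Vi$ separately. Let $x,y\in L$ and $w\in L^*$. The first identity says that $\rho(x,w)y$ is symmetric in $x,y$, and the second says that it is skew-symmetric. Thus $\rho=0$, that is,
$$\alpha\Big(\Big[Q,\sum\alpha(X_i)Q_i\Big]\Big)=0\qquad\text{for all }\alpha\in\go^*,\ Q\in\gi.$$
For a traceless diagonal $\alpha$, the discriminant of the form $\alpha([\cdot,\cdot])$ on $\gi$ is a non-zero constant times $\prod_{i<j}(\alpha_i+\alpha_j)^2\cdot\sum_i\prod_{j\neq i}\alpha_j$. As $n\geq3$, the form is non-degenerate for generic $\alpha$. Hence $R=0$, a contradiction.

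\medskip
{\it Step 2: $\dim\Vo\neq2$.} Suppose that $\dim\Vo=2$. The ideal $[\go,\go]$ kills $\Vo$, so $\Vi$ is not a block for it. Hence $\Vi=L\otimes F$, where $L$ is a simple symplectic $[\go,\go]$-module and $F$ is an orthogonal plane on which the center of $\go$ acts non-trivially. We have $\gi=L\otimes N$ with $N\subset\Vo\otimes F$. Since (A) fails, $N$ contains no weight vector of rank one. So $N$ is spanned by one tensor of weight zero, which after rescaling is an isometry $\Vo\to F$.

Thus $V=(\Co\oplus\Pi L)\otimes\Vo$, where $\Pi L$ is $L$ regarded as odd. Here $\g'$ acts on the first factor and $J$ on the second. Write $R=J\cdot Q+R'$ with $R'\in S^2\g'$. Then $Q\neq0$, since $R$ does not vanish on $\Vo\times\Vo$. A reflection of the second factor fixes $\g'$ and reverses $J$. So \eqref{kernel} gives $J\wedge Q=0$, contrary to (Z).

\medskip
For the remaining steps we need some notation. Given a simple ideal $\s\subset\go$, let $Q_R\in\gi$ be the coefficient of $X_-$ in $R$. The elements $Q_R$, for $R\in\R(\g)_{\bar1}$, form a space $\q$ that is stable under $\h$, under $d$ and under the Borel subalgebra of $\s$. Since $\go^{(-2)}=\Co X_-$, we have
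\begin{equation}\label{two}R(\eta,\zeta)=\la X_-\eta,\zeta\ra Q_R\qquad\text{for }\eta\in\Vi^{(j)},\ \zeta\in\Vi^{(2-j)}.\end{equation}
The quadratic form $\la X_-\eta,\eta\ra$ on $\Vi^{(1)}$ is non-degenerate, and $R(\eta,\eta)\eta=0$ by \eqref{bianchi}. Therefore
\begin{equation}\label{kill}\q\,\Vi^{(1)}=0.\end{equation}
Denote by $k$, $k'$ and $\ell$ the levels of $\Vo$, $\Vi$ and $\gi$.

\medskip
{\it Step 3: $\Vo$ is not a simple module over an ideal $\s\simeq\sl(2)$.} Suppose that it is. Then $\Vo=S^k$ with $k\geq2$ even. As (B) fails, $\Vi=S^{k'}\otimes F$ with $k'\geq1$. A non-zero element $Q\in\gi^{(\ell)}$ maps $\Vi$ to $\Vo$ by $D\otimes f$, where $0\neq f\in F^*$. The operator $D$ is $t_+$ or $\partial/\partial t_-$ if $\ell=1$, and it is a product of two of these operators if $\ell=2$.

If $\ell=1$, then $D$ does not kill the monomial of weight $1$. But $R$ has a non-zero component in $\s\otimes\gi$, so $\q\neq0$, and $\q$ contains such an element $Q$. This contradicts \eqref{kill}.

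If $\ell=2$, then $D$ maps the monomial of weight $-2$ to a non-zero vector of weight $0$, which is not isotropic. So $Q^2\neq0$, although $Q^2\in\go^{(4)}=0$.

\medskip
Now let $\kk$ be the ideal of $\go$ complementary to the annihilator of $\Vo$. By \eqref{bianchi}, the tensors $\sum X_i|_{\Vo}\otimes Q_i\xi$, with $R\in\R(\g)_{\bar1}$ and $\xi\in\Vi$, span a non-zero module of weak curvature tensors for $\kk\subset\so(\Vo)$. Case (c) of Lemma~\ref{casimir} is excluded by Step 3.

\medskip
{\it Step 4: case {\rm (a)} is impossible.} In this case the coefficient of $Y^a$ in $R$ is $c_a(Y_a\otimes1)\varphi$, where $\varphi\in\Vo\otimes\Vi$ is the map $\xi\mapsto\sum X_iQ_i\xi$. Hence the space
$$\Phi=\{\varphi\in\Vo\otimes\Vi\mid(Y\otimes1)\varphi\in\gi\text{ for all }Y\in\go\}$$
is non-zero. It is stable under $\go$ and $d$. Choose a highest weight vector $\varphi\in\Phi$ that is an eigenvector of $d$. The elements $(H\otimes1)\varphi$, $H\in\h$, lie in one weight space of $\gi$. So, by (K4), all weights of $\Vo$ that occur in $\varphi$ are proportional.

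The smallest subspace $S\subset\Vo$ with $\varphi\in S\otimes\Vi$ is stable under the Borel subalgebra. If some positive root vector does not kill $S$, then $S$ has weights $\lambda$ and $\lambda-\alpha$, with $\lambda$ a highest weight and $\alpha$ a simple root. Then $\lambda$ is a multiple of $\alpha$, so $\go$ acts on $\Vo$ through one ideal $\sl(2)$. By the last assertion of (a), $\Vo$ is simple, contrary to Step 3.

So $S$ consists of highest vectors. If $\Vo=L\oplus L^*$, then its two highest weights are dominant, and on the center they are opposite and non-zero. They can be proportional only if $\dim L=1$, which Step 2 excludes. Thus $\varphi=x\otimes\xi$, where $x$ and $\xi$ are highest vectors of simple submodules $L\subset\Vo$ and $L'\subset\Vi$.

Applying $H\otimes 1$, we get $x\otimes\xi\in\gi$. For every simple ideal of $\go$, the space $\gi$ contains $X_-x\otimes\xi$ and $X_-(x\otimes\xi)$, and hence also $x\otimes X_-\xi$. By (K4), either $X_-x=0$ or $X_-\xi=0$. So no simple ideal acts non-trivially on both $L$ and $L'$. Then $L\otimes L'$ is a simple module, it lies in $\gi$, and (A) holds.

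\medskip
{\it Step 5: case {\rm (b)} is impossible.} In this case there is a simple ideal $\s$ with $k=1$, $\dim\Vo^{(1)}=2$ and $\q\Vo^{(1)}\neq0$. In particular $\Vo$ is an $\s$-block, so $k'\geq1$ because (B) fails. The space $\q\Vo^{(1)}$ is stable under the Borel subalgebra of $\s$, so it meets $\Vi^{(k')}$. Hence we may choose a weight vector $R$, for $\h\oplus\Co d$, and a vector $\xi\in\Vi^{(-k')}$ such that $Q=Q_R$ satisfies $0\neq Q\xi\in\Vo^{(-1)}$. Then
\begin{equation}\label{weights}Q\in\gi^{(k'-1)},\qquad R\big(\Vi^{(i)},\Vi^{(j)}\big)\subset\gi^{(k'-3+i+j)}.\end{equation}

Suppose that $k'=1$. By (K4), the Weyl reflection in $\theta$ preserves the line $\Co Q$. It exchanges $\Vi^{(1)}$ and $\Vi^{(-1)}$. So $Q\xi\neq0$ contradicts \eqref{kill}.

Suppose that $k'\geq2$ and $\s\not\simeq\sl(2)$. The supertrace form of $V$ is non-zero, since $\str h^2\leq4-8$. So $\g'\neq\spe(n)$ by (K1). Thus $\ell=1$, and \eqref{weights} gives $k'=2$. As $\s^{(1)}\neq0$ acts non-trivially on $\Vi$, there is $\eta\in\Vi^{(1)}$ with $\la X_-\eta,\eta\ra\neq0$. Now $R(\eta,\xi)\in\gi^{(-2)}=0$. So \eqref{bianchi} and \eqref{two} give $0=R(\eta,\eta)\xi=\la X_-\eta,\eta\ra Q\xi$, a contradiction.

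Finally, suppose that $k'\geq2$ and $\s\simeq\sl(2)$. Then
$$\Vo=S^1\otimes E,\qquad\Vi=S^{k'}\otimes F,\qquad\gi=S^{k'-1}\otimes G,$$
where $E$ is a symplectic plane and $G\subset E\otimes F$. Let $\zeta\in\Vi^{(k')}$ and $\eta\in\Vi^{(2-k')}$. By \eqref{weights} we have $R(\xi,\eta)=0$, and therefore
$$R(\zeta,\xi)\eta=-\la X_-\eta,\zeta\ra\,Q\xi.$$
Write $Q\xi=t_-\otimes e$. The formula shows that $R(\zeta,\xi)$ is a weight vector of $S^{k'-1}$ tensored with $e\otimes f$, where $f$ runs through $F$ as $\zeta$ varies. So $\gi$ contains $\m=S^{k'-1}\otimes e\otimes F$.

This space lies in $P\otimes\Vi$, where $P=S^1\otimes e$ is an isotropic plane. Hence the bracket of two elements of $\m$ kills $\Vi$. On $\Vo$ it is a fixed generator of $\Lambda^2P$ multiplied by their scalar product in $S^1\otimes\Vi$. This product is non-degenerate on the isotypic component $S^{k'-1}\otimes F$, so $[\m,\m]=\Lambda^2P$. Thus the annihilator of $\Vi$ in $\go$ contains a non-zero nilpotent operator. This annihilator is an ideal that commutes with $\s$, so it equals $\sl(E)$. Then (B) holds, a contradiction. $\Box$

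\section{Identification of the representations}\label{secId}

No curvature tensors are needed in this section.

\begin{prop}\label{propA}
If {\rm (A)} holds, then either $\g'=\osp(V)$, or $V=W\oplus W^*$ and $\g'=\sl(W)$.
\end{prop}

{\bf Proof.} We may assume that $L$ and $L'$ are simple. Each of them is either non-degenerate, or isotropic and dual to another isotropic submodule. By Lemma~\ref{support}, $\Vo$ is $L$ or $L\oplus L^*$, and $\Vi$ is $L'$ or $L'\oplus L'^*$. For $x\in L$, $\xi\in L'$ and $Q\in\gi$, the element
$$[x\otimes\xi,Q]=\pm x\wedge Q\xi\pm\xi\cdot Qx$$
lies in $\go$, so it preserves these decompositions. Therefore:
\begin{itemize}
\item if $L'$ is isotropic, then $QL\subset L'^*$;
\item if $L$ is isotropic and $\dim L>1$, then $QL'\subset L^*$.
\end{itemize}
Taking $Q\in L\otimes L'$, we see that if $L'$ is isotropic, then so is $L$. If only $L$ is isotropic, then $\dim L=1$.

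Let $\Vi=L'$. Then either $\Vo\otimes\Vi=L\otimes L'$, or $L$ is an isotropic line and the quotient $L^*\otimes L'$ is simple. Since $\gi$ does not kill $L$, in both cases $\gi=\Vo\otimes\Vi$ and $\g'=\osp(V)$.

Let both $L$ and $L'$ be isotropic. We claim that $\gi\subset L\otimes L'\oplus L^*\otimes L'^*$. For $\dim L>1$ this is what the two conditions above say. For $L=\Co x$, any $Q\in\gi$ is congruent modulo $L\otimes L'$ to $x^*\otimes\xi+x\otimes\xi'$ with $\xi,\xi'\in L'^*$. The square of this element acts on $\Vi$ as a non-zero multiple of $\xi\cdot\xi'$, and it must preserve $L'$. So $\xi=0$ or $\xi'=0$. Both vectors depend linearly on $Q$, and $\xi\neq0$ for some $Q$ because $\gi$ does not kill $x$. Hence $\xi'=0$ for all $Q$, which proves the claim.

Thus $\g'\subset\gl(W)$, where $W=L\oplus L'^*$, and $\gi=L\otimes L'\oplus N$ with $0\neq N\subset L^*\otimes L'^*$. The supertrace form pairs $N$ non-trivially with $L\otimes L'$, so it is non-degenerate on the simple superalgebra $\g'$. It follows that $N=L^*\otimes L'^*$ and $\g'=\sl(W)$. $\Box$

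\begin{prop}\label{propB}
If {\rm (B)} holds, then either $\g'$ is as in Proposition~\ref{propA}, or $V=W\otimes\Co^2$ and $\g'=\osp^{sk}(W)$, or $\g'$ is in Table~\ref{tab2}.
\end{prop}

{\bf Proof.} Let $\kk$ kill $V'$, and let $V_\epsilon$ be a $\kk$-block. Suppose that $V_\epsilon$ is simple over $\kk$, or is a sum of two non-isomorphic simple $\kk$-modules. Then the $\kk$-submodule $\gi\subset V_\epsilon\otimes V'$ contains $L\otimes v$ for a simple summand $L$ and some $v\ne0$. This implies (A).

Otherwise $V_\epsilon=L\otimes E$, where $E$ is a symplectic plane and $L$ is a simple $\kk$-module with $\dim L\geq2$. The module $L$ is symplectic if $\epsilon=\bar0$ and orthogonal if $\epsilon=\bar1$. The algebra $\go$ acts on $V_\epsilon$ through $\kk\otimes1+1\otimes\sl(E)$. We have $\gi=L\otimes N$ with $N\subset\Hom(V',E)$. Since $\gi$ kills no non-zero vector, $V'$ is spanned by the vectors $u^*e$ with $u\in N$ and $e\in E$.

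For $u,v\in N$ write $uv^*=\beta(u,v)+\gamma(u,v)$, where $\beta$ is scalar and $\gamma\in\sl(E)$. For $l,l'\in L$ let $T=\la l',\cdot\ra\,l$. Up to a non-zero factor, $[l\otimes u,l'\otimes v]$ acts on $L\otimes E$ as the skew-adjoint part of $T\otimes uv^*$, that is, as
\begin{equation}\label{betagamma}(T-T^*)\otimes\beta(u,v)+(T+T^*)\otimes\gamma(u,v).\end{equation}

Suppose that $\gamma=0$. Then $u\otimes e\mapsto u^*e$ maps $N\otimes E$ onto $V'$, and the form of $V'$ pulls back to the product of $\beta$ and the form of $E$. The form $\beta$ is non-degenerate, since $\beta(u,N)=0$ implies $uV'=0$. So $V'=N\otimes E$, and $V=W\otimes E$ with $W=L\oplus N$. Here $\gi=L\otimes N$ is the whole odd part of $\osp^{sk}(W)$, so $\g'=\osp^{sk}(W)$.

Suppose that $\gamma\neq0$. By \eqref{betagamma}, every self-adjoint operator on $L$ is scalar. So $L$ is a symplectic plane, $\epsilon=\bar0$ and $\kk=\sl(2)$. The ideal of $\g'_{\bar0}$ complementary to $\kk$ acts non-trivially on $E$. Its image is a torus or all of $\sl(E)$.

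\medskip
{\it The image is a torus.} Then $\g'_{\bar0}$ has a center and an ideal $\sl(2)$, so $\g'=\sl(2|n)$ with $n\neq2$. For an eigenvector $e\in E$, the space $L\otimes e\oplus N^*e$ is a proper $\g'$-submodule. Hence $V=W\oplus W^*$, where $W$ is simple and $W_{\bar0}=L$. By the $\mathbb Z$-grading, $W_{\bar1}=W^+\oplus W^-$ with $W^\pm=\g^\pm L$. As $\kk$ kills $W_{\bar1}$, each $W^\pm$ is zero or has dimension $n$. If one of them is zero, then $\g'=\sl(W)$.

Let both be non-zero. Then $\g^+W^-\neq0$, since otherwise $W^-$ would be a submodule. Up to non-zero factors, an element $l\otimes u\in\g^+=L\otimes\Co^n$ sends $w\in W^-$ to $w(u)l$, and it sends $l'\in L$ to $\la l,l'\ra u\in W^+$. The relation $[\g^+,\g^+]=0$ gives $w(v)u=w(u)v$ for all $u,v,w$, so $n=1$. The action of $\gi$ is now given by four non-zero constants. Rescaling $W^\pm$ and $\g^\pm$, we bring it to the form \eqref{fields}. Here $c^2\neq-1$ because $\g'$ is simple, and $c^2\neq1$ because the center of $\g'_{\bar0}$ acts non-trivially on $E$.

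\medskip
{\it The image is $\sl(E)$.} Then $\g'_{\bar0}$ has a second ideal $\sl(2)$. So $\g'$ is $\osp(4|2n)$ with $n\geq2$, $\osp(3|2)$, $\psl(2|2)$ or $D(2,1;\alpha)$. Recall that $\Vi$ is a quotient of $N\otimes E$. Let $h_1$ and $h_2$ be the coroots of $\kk$ and $\sl(E)$. Then
$$\str h_1^2=4,\qquad\str h_2^2=4-\tau,\qquad\text{where }\tau=\tr_{\Vi}h_2^2.$$
By (K1), the supertrace form is a multiple of the standard invariant form of $\g'$. This determines $\Vi$, as follows.

For $\osp(4|2n)$ the ratio $\str h_2^2/\str h_1^2$ is $1$, so $\tau=0$. Then $\Vi=\Co^{2n}$ and $\g'=\osp(V)$.

For $\osp(3|2)$ the ratio is $-4$, so $\tau=20$. Since $N\otimes E=S^3E\oplus E$, we get $\Vi=S^3E$.

For $\psl(2|2)$ the ratio is $-1$, so $\tau=8$. Then the symplectic module $\Vi$ contains the orthogonal module $S^2E$ exactly once, which is impossible.

For $D(2,1;\alpha)$ we have $N=E\otimes F$, where $F$ is the standard module of the third ideal. The three numbers $1/\str h_i^2$ are proportional to $-1-\alpha,1,\alpha$ in some order, so their sum is zero. The module $\Vi$ is $F$, $S^2E\otimes F$, or the sum of the two. The corresponding triples $(\str h_i^2)$ are
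$$(4,4,-2),\qquad(4,-12,-6),\qquad(4,-12,-8).$$
The first gives $\g'=\osp(V)$, the second gives $D(2,1;2)$, and the third is impossible.

In the two new cases $\gi$ occurs only once in $\Vo\otimes\Vi$. So the embeddings are determined, and they are those of Table~\ref{tab2}. $\Box$

\section{Proof of Theorem \ref{main}}

{\it The complex case.} Let $\g\subset\osp(V)$ be a complex non-symmetric Berger superalgebra of the form \eqref{form} such that $V$ is a block and $\Vo\neq0\neq\Vi$. By Propositions \ref{reduce}--\ref{propB}, $\g$ has an ideal $\g'$ that is $\osp(V)$, $\sl(W)$, $\osp^{sk}(W)$ or an algebra from Table~\ref{tab2}. The complementary ideal lies in the centralizer of $\g'$ in $\osp(V)$. By Schur's lemma this centralizer is $\sl(2)$ for $\osp^{sk}(W)$, it is one-dimensional for $\sl(W)$ and $\g_c$, and it is zero in the other cases.

We show that $\g=\g'\oplus\Co J$ is impossible if $\g'$ is $\osp^{sk}(W)$ or $\g_c$. In both cases $V=W\oplus W^*$ and $J=\diag(1,-1)$. There is a vector $\xi\in\Vi$ such that the functional $X\mapsto\la X\xi,\xi\ra$ vanishes on $\g'$ but not on $J$. For $\osp^{sk}(W)$, take $\xi=w\otimes(e_++e_-)$, where $w\in W_{\bar1}$ is not isotropic and $e_\pm\in\Co^2$ are the eigenvectors of $J$. For $\g_c$, by \eqref{bracket}, take $\xi=w_1+w_1^*+w_2+c^{-2}w_2^*$, where $w_1,w_2$ is the coordinate basis of $(W_c)_{\bar1}$ and $w_1^*,w_2^*$ is the dual basis.

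The elements $R(\xi,\xi)$, $R\in\R(\g)$, are the contractions of the curvature tensors with this invariant functional. So they form an ideal. This ideal is non-zero, because some value of a curvature tensor involves $J$. But it kills $\xi$ by the Bianchi identity, which is impossible.

Thus $\g$ is either in Table~\ref{tab2} or one of
\begin{equation}\label{list}\osp(V),\quad\gl(W),\quad\sl(W),\quad\osp^{sk}(W),\quad\osp^{sk}(W)\oplus\sl(2).\end{equation}

\medskip
{\it The real case.} Now let $\g\subset\osp(V)$ be the holonomy algebra from the theorem. Its complexification $\g_\Co$ is a non-symmetric Berger superalgebra of the form \eqref{form}. The module $V_\Co$ is simple or a sum of two conjugate simple modules.

Suppose that $V_\Co$ is not a block. Then it is an orthogonal sum $U\oplus U'$ of simple modules. By \eqref{split} and the Berger property, $\g_\Co$ is the sum of two ideals, each acting on one summand only. So $U\not\simeq U'$, and hence $U'=\bar U$. This means that $V\simeq U$ is a complex space, the metric is the real part of a complex form, and $\g\subset\osp(U)$ is a complex irreducible subalgebra. By \eqref{split} the space $\R^\nabla(\g_\Co)$ splits accordingly, so this subalgebra is a non-symmetric Berger superalgebra. By the complex case, it is $\osp(p|2k,\Co)$, $\osp^{sk}(2k|r,\Co)\oplus\sl(2,\Co)$ or one of the first two algebras of Table~\ref{tab2}.

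Suppose that $V_\Co$ is a block. Then $\g_\Co$ is in Table~\ref{tab2} or in \eqref{list}, and it remains to find the real forms of the algebras \eqref{list}.
\begin{itemize}
\item The first one gives $\osp(p,q|2m)$.
\item For $\gl(W)$ and $\sl(W)$, conjugation exchanges $W$ and $W^*$, because $V$ is irreducible. So $V$ has an invariant orthogonal complex structure, and $\g$ is $\u$ or $\su$.
\item For the last two, the centralizer $\sl(2)$ of $\osp^{sk}(W)$ is stable under conjugation. If its real form is $\sp(1)$, then $\g$ is $\hosp$ or $\hosp\oplus\sp(1)$. If it is $\sl(2,\Real)$, then $V=W_\Real\otimes\Real^2$, and irreducibility forces $\g=\osp^{sk}(W_\Real)\oplus\sl(2,\Real)$.
\end{itemize}
These are the remaining entries of Table~\ref{tab1}. $\Box$

\section{Proof of Theorem \ref{example}}

Put $s=2/(1-c^2)$, $t=-c^2s$ and $\mu=-cs$, so that $s+t=2$ and $\mu^2=-st$. Let $z_1,z_2,\psi_1,\psi_2$ be holomorphic coordinates on $\Co^{2|2}$. Put $x_j=z_j+\bar z_j$, $u=x_1x_2$ and $\chi_j=i\bar\psi_j$; conjugation is taken to preserve the order of factors. On the domain $x_1,x_2>0$ consider the real K\"ahler potential
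$$K=\log\frac{x_2}{x_1}+F_1+F_2+\mu F_3,$$
where
$$F_1=u^{-s}\psi_1\chi_1,\qquad F_2=u^{-t}\psi_2\chi_2,\qquad F_3=u^{-1}(\psi_1\psi_2+\chi_2\chi_1).$$
We regard the metric as the function $\delta\bar\delta K$ on the tangent bundle. Here $\delta$ and $\bar\delta$ are the even derivations that send the holomorphic and the antiholomorphic coordinates, respectively, to the corresponding dotted fiber coordinates. The underlying metric has signature $(2,2)$.

\medskip
{\it The holonomy is contained in $\g_c$.} Introduce the fiber coordinates
$$a=\frac{\dot z_1}{x_1}+\frac{\dot z_2}{x_2},\qquad b=\frac12\Big(\frac{\dot z_1}{x_1}-\frac{\dot z_2}{x_2}\Big),\qquad\rho_1=u^{-s/2}\dot\psi_1,\qquad\rho_2=u^{-t/2}\dot\psi_2.$$
Let $\tilde a,\tilde b,\tilde\rho_1,\tilde\rho_2$ be defined in the same way from $\bar z_j$ and $\chi_j$. Put
$$\alpha=s(u^{-s/2}\psi_1-cu^{-t/2}\chi_2),\qquad\tilde\alpha=s(u^{-s/2}\chi_1-cu^{-t/2}\psi_2),$$
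$$P=sF_1+tF_2+\mu F_3,\qquad C=s^2F_1+t^2F_2+\mu F_3.$$
Then $\alpha\tilde\alpha=sP$, so $P\alpha=P\tilde\alpha=P^2=0$. Since $F_3^2=2F_1F_2$ and $F_1F_3=F_2F_3=0$, we also have
$$CP=(s^2t+st^2+2\mu^2)F_1F_2=0.$$

We have $\delta\bar\delta\log(x_2/x_1)=a\tilde b+b\tilde a$. For a function $f$ of the odd coordinates,
$$\delta\bar\delta(u^{-r}f)=u^{-r}\Big(\delta\bar\delta f-r(a\,\bar\delta f+\tilde a\,\delta f)+f\big((r^2+\tfrac r2)a\tilde a+2r\,b\tilde b\big)\Big).$$
Let $\Phi_0=a\tilde b+b\tilde a+\rho_1\tilde\rho_1+\rho_2\tilde\rho_2$. Adding the terms, we get
\begin{align*}
\delta\bar\delta K&=\Phi_0-a(\alpha\tilde\rho_1+c\tilde\alpha\tilde\rho_2)-\tilde a(\rho_1\tilde\alpha+c\rho_2\alpha)+(C+\tfrac12P)a\tilde a+2Pb\tilde b\\
&=(\rho_1-\alpha a)(\tilde\rho_1-\tilde\alpha\tilde a)+\rho_2\tilde\rho_2+\Big[a\tilde b'+b'\tilde a+(C+\tfrac12P-sP)a\tilde a+2Pb'\tilde b'\Big],
\end{align*}
where $b'=b+c\alpha\rho_2$ and $\tilde b'=\tilde b-c\tilde\alpha\tilde\rho_2$. The second expression is built from $\Phi_0$ by four operations.
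\begin{itemize}
\item The form in square brackets has determinant $-1$, because $CP=P^2=0$. So it differs from $a\tilde b'+b'\tilde a$ by a matrix $T$ with values in $\mathrm{SL}(2)$.
\item The substitution $\rho_1\mapsto\rho_1-\alpha a$, $b\mapsto b'$ is $\exp(\alpha A_1)$, in the notation of \eqref{fields}.
\item The substitution $\tilde\rho_1\mapsto\tilde\rho_1-\tilde\alpha\tilde a$, $\tilde b\mapsto\tilde b'$ is adjoint with respect to $\Phi_0$ to the substitution $b\mapsto b+\tilde\alpha\rho_1$, $\rho_2\mapsto\rho_2-c\tilde\alpha a$. The latter is $\exp(-\tilde\alpha B_1)$.
\item The rescaling $D=\diag(x_1^{-1},x_2^{-1}\,|\,u^{-s/2},u^{-t/2})$ of the dotted coordinates is self-adjoint. It is the exponential of a function with values in $(\g_c)_{\bar0}$, since this algebra is spanned by $\sl(2)$ and $\diag(1,1|s,t)$, by \eqref{bracket}.
\end{itemize}
Therefore the matrix of the metric, relative to its constant value at $x_1=x_2=1$, is
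$$H=D\,\exp(-\tilde\alpha B_1)\,T\,\exp(\alpha A_1)\,D.$$
Every factor is the exponential of a $\g_c$-valued function. In a holomorphic frame the Levi-Civita connection of a K\"ahler metric is $H^{-1}\partial H$, so it takes values in $\g_c$. Hence the complexified holonomy algebra $\hol_\Co$ is contained in $\g_c$.

\medskip
{\it The holonomy is all of $\g_c$.} Modulo the odd coordinates, $H=D^2$. So the operator $R(\partial_{z_j},\partial_{\bar z_i})$ vanishes for $i\neq j$. For $i=j$ it is diagonal, it kills $\partial_{z_l}$ for $l\ne i$, and it has non-zero eigenvalues on $\partial_{z_i}$, $\partial_{\psi_1}$ and $\partial_{\psi_2}$. By the Bianchi identity,
$$R(\partial_{\psi_k},\partial_{\bar z_i})\partial_{z_j}=\pm R(\partial_{z_j},\partial_{\bar z_i})\partial_{\psi_k}.$$
Hence the four odd operators $R(\partial_{\psi_k},\partial_{\bar z_i})$ are linearly independent. They span $(\g_c)_{\bar1}$, so $\hol_\Co=\g_c$.

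The values of $R$ on pairs of even vectors span a Cartan subalgebra of $(\g_c)_{\bar0}$, which is not an ideal. So the holonomy algebra does not annihilate $R$, and the supermanifold is not locally symmetric. The complexified tangent space is the sum of the conjugate simple modules $W_c$ and $W_c^*$. They are not isomorphic, because $c^2\neq1$, so the real holonomy representation is irreducible.

Finally, the only algebra of dimension $4|4$ in Table~\ref{tab1} that acts on $\Real^{4|4}$ is $\hosp(r,s|1)$ with $r+s=1$. Its even metric is definite, while ours has signature $(2,2)$. $\Box$

\end{document}
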